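\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\HH{{\mathcal H}}
\newcommand\PP{{\mathcal P}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title{Hypergraphs with prescribed uniform Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density of a $3$-uniform hypergraph $H$, a notion due to Erd\H{o}s and S\'os,
is the density that forces a copy of $H$ when it is required on every vertex set of linear size.
Garbe, I\v{l}kovi\v{c}, Kr\'al', Ku\v{c}er\'ak and Lamaison showed that $8/27$ is such a density, and
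several infinite sequences of rational values have been found since.
It is also known that the Lagrangian of every palette is the uniform Tur\'an density of a finite family of hypergraphs.
We prove that in the interval $[511/512,1)$ one hypergraph always suffices, and we determine the numbers concerned:
the Lagrangians in this interval are exactly the algebraic numbers that exceed all their other real conjugates.
In particular, every rational number in the interval is the uniform Tur\'an density of a single hypergraph.
We also realize the Lagrangians of max-closed palettes, which include $8/27$ and the irrational number $2\sqrt{3}/9$.
\end{abstract}

\section{Introduction}

A Tur\'an problem asks how dense a structure can be while avoiding a given substructure.
For graphs, the asymptotic answer is given by the Erd\H os--Stone Theorem~\cite{ErdS46};
for hypergraphs, even the smallest cases are hard.
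The natural extremal constructions tend to have very unevenly distributed edges, and
Erd\H os and S\'os~\cite{ErdS82} suggested excluding such constructions.
The \emph{uniform Tur\'an density} of a $3$-uniform hypergraph $H$ is the supremum of all $d$ such that,
for every $\varepsilon>0$, there are arbitrarily large $H$-free $3$-uniform hypergraphs in which
every set containing at least an $\varepsilon$-fraction of the vertices has edge density at least $d$.
The definition for a family of forbidden hypergraphs is analogous.
All hypergraphs in this paper are finite and $3$-uniform, and we refer to the survey~\cite{Rei20} for background.

The first values were found one at a time.
Glebov, Kr\'al' and Volec~\cite{GleKV16} and Reiher, R\"odl and Schacht~\cite{ReiRS18a} proved that
$K_4^{(3)-}$ has uniform Tur\'an density $1/4$.
No value lies strictly between $0$ and $1/27$~\cite{ReiRS18},
the value $1/27$ occurs~\cite{GarKL24}, and so does $4/27$~\cite{BucCKMM23}.
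Garbe, I\v{l}kovi\v{c}, Kr\'al', Ku\v{c}er\'ak and Lamaison~\cite{GarIKKL} then gave a condition that
forces the value $8/27$, together with hypergraphs satisfying it.
Later additions include the values $1/2-1/(2k)$~\cite{Lam},
the densities of large stars~\cite{LamW}, the value $4/81$~\cite{KraKLT}, and
further sequences such as $1-1/k$~\cite{LinWZZ}.
The uniform Tur\'an density of $K_4^{(3)}$ has recently been shown to be $1/2$~\cite{KieKLLSW,Buc}.
As far as we know, all values obtained so far for a single hypergraph are rational, and
such values were not known to be dense in any interval.

Much more is known when several hypergraphs are forbidden.
King, Piga, Sales and Sch\"ulke~\cite{KinPSS} proved that
the Lagrangian of every palette (defined below) is the uniform Tur\'an density of a finite family.
Liu and Pikhurko~\cite{LiuP} showed that the densities of finite families are dense in an interval, and
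Li, Liu and Pikhurko~\cite{LiLP} showed that those of infinite families cover $[1-\delta,1]$ for some $\delta>0$.
One cannot in general replace a family by a single hypergraph by taking a disjoint union,
as the union may have a larger density.

Our main result says that, close to one, every Lagrangian is nevertheless the density of a single hypergraph, and
it identifies the Lagrangians in this range.
To state it, we recall the notion of a palette, which goes back to a construction of R\"odl~\cite{Rod86}.
A \emph{palette} $\Phi$ is a finite set of colors together with a set of ordered triples of these colors;
we write $(x,y,z)\in\Phi$ for its triples.
A hypergraph $H$ is \emph{$\Phi$-colorable} if its vertices can be ordered and its pairs of vertices colored so that
$(c_{uv},c_{uw},c_{vw})\in\Phi$ for every edge $u<v<w$, where $c_{uv}$ is the color of $uv$.
(We order the coordinates as in~\cite{KinPSS,KraKLT}; the last two are swapped in~\cite{GarIKKL}.)
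A \emph{weighting} is a probability distribution $w$ on the colors, and
the \emph{Lagrangian} $\lambda(\Phi)$ is the maximum of
\[\Lambda_\Phi(w)=\sum_{(x,y,z)\in\Phi}w(x)w(y)w(z)\]
over all weightings.
Coloring the pairs of a large set at random shows that
a hypergraph that is not $\Phi$-colorable has uniform Tur\'an density at least $\lambda(\Phi)$.

\begin{theorem}
\label{thm:main}
The following statements are equivalent for every real $\alpha\in[511/512,1)$.
\begin{itemize}
\item[(a)] The number $\alpha$ is algebraic and it is the largest real root of its minimal polynomial over $\QQ$.
\item[(b)] The number $\alpha$ is the Lagrangian of a palette.
\item[(c)] There exist a $3$-uniform hypergraph $H$ with uniform Tur\'an density $\alpha$ and
           a palette $\Phi$ with Lagrangian $\alpha$ such that $H$ is not $\Phi$-colorable.
\end{itemize}
\end{theorem}

In particular, \emph{every rational number in $[511/512,1)$ is the uniform Tur\'an density of a single hypergraph}.
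So is every number in this interval of the form $\rho+2^{1/d}$ with $\rho\in\QQ$, and hence all algebraic degrees occur.
As in~\cite{GarIKKL}, the proof gives a sufficient condition in terms of palettes, although a less explicit one:
for each $\alpha$ satisfying (a), there are palettes $\Phi,\Psi_1,\ldots,\Psi_s$ such that
some hypergraph is colorable by each $\Psi_i$ but not by $\Phi$, and every such hypergraph has uniform Tur\'an density $\alpha$.
For related results on other kinds of Tur\'an density, see~\cite{GaoPRS,XiaY}.

Our second result places the value $8/27$ in a general family.
Borrowing a term from constraint satisfaction~\cite{JeaC95}, we call a palette \emph{max-closed}
if its colors can be linearly ordered so that the coordinatewise maximum of any two of its triples is again one of its triples.

\begin{theorem}
\label{thm:max}
If $\Phi$ is a max-closed palette with $0<\lambda(\Phi)<1$,
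then there exists a $3$-uniform hypergraph with uniform Tur\'an density equal to $\lambda(\Phi)$.
\end{theorem}

The extremal palette of~\cite{GarIKKL} is $\{2,3\}\times\{1,3\}\times\{1,2\}$, which is max-closed and has Lagrangian $8/27$.
Theorem~\ref{thm:max} also gives small irrational values.
The palette $\{(0,0,1),(0,1,0),(0,1,1)\}$ is max-closed, and its Lagrangian is
\[\max_{0\le x\le 1}x(1-x^2)=\frac{2\sqrt3}{9}.\]
The palette $\{(5,4,3),(5,2,1),(4,2,1),(3,2,1)\}$ is max-closed as well.
Its triples form the hypergraph $F_{3,2}$ (see~\cite{BabT11}), and its Lagrangian is
\[\max_{0\le x\le 1}\left(\frac{x^3}{27}+\frac{x(1-x)^2}{4}\right)=\frac{63+5\sqrt5}{1922}\approx 0.0386,\]
which lies between $1/27$ and $4/81$.

In Section~\ref{sec:real}, we give a criterion for a Lagrangian to be the density of a single hypergraph, and
we verify it for max-closed palettes and for a class of palettes that we call monotone.
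Section~\ref{sec:conj} contains the algebraic part of the argument, including the proof that (b) implies (a).
In Section~\ref{sec:construct}, we construct a monotone palette with Lagrangian $\alpha$ for each $\alpha$ satisfying (a),
which completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $w(X)=\sum_{x\in X}w(x)$, and $\|\cdot\|$ is the Euclidean norm.
The affine hyperplane of $\RR^n$ formed by the vectors with coordinate sum one is denoted by $A_n$.

A \emph{homomorphism} from a palette $\Psi$ to a palette $\Phi$ is a map between their colors that sends triples to triples;
we write $\Psi\to\Phi$ if one exists.
In that case, every $\Psi$-colorable hypergraph is $\Phi$-colorable.
We use three operations from~\cite{KraKLT}.
The palette $\inv(\Phi)$ consists of the triples $(z,y,x)$ with $(x,y,z)\in\Phi$; it colors the same hypergraphs as $\Phi$.
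The colors of the \emph{product} $\Phi\times\Psi$ are the pairs formed by a color of $\Phi$ and a color of $\Psi$, and
a triple belongs to the product if its two projections belong to $\Phi$ and $\Psi$, respectively.
The \emph{symmetrization} $\sym(\Phi)$ has two colors $x$ and $\bar x$ for each color $x$ of $\Phi$, and the six triples
\begin{equation}
\label{eq:sym}
(x,y,z),\quad(\bar x,z,y),\quad(y,x,\bar z),\quad(\bar y,\bar z,x),\quad(z,\bar x,\bar y),\quad(\bar z,\bar y,\bar x)
\end{equation}
for each $(x,y,z)\in\Phi$.
Exchanging every $x$ with $\bar x$ is an isomorphism between $\sym(\Phi)$ and $\inv(\sym(\Phi))$.

We rely on three known theorems. The first shows that palettes determine uniform Tur\'an densities.

\begin{theorem}[{Lamaison~\cite{Lam}, in the form of~\cite[Theorem 2]{KraKLT}}]
\label{thm:lam}
The uniform Tur\'an density of a $3$-uniform hypergraph $H$
is the supremum of $\lambda(\Phi)$ over all palettes $\Phi$ such that $H$ is not $\Phi$-colorable.
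\end{theorem}

The second is one direction of the classification theorem for palettes.

\begin{theorem}[{Kr\'al', Ku\v{c}er\'ak, Lamaison and Tardos~\cite{KraKLT}}]
\label{thm:class}
Let $\Phi,\Psi_1,\ldots,\Psi_s$ be palettes.
Suppose that for every $i\in[s]$, the palette $\Psi_i\times\prod_{j\ne i}\sym(\Psi_j)$
has no homomorphism to $\Phi$ and no homomorphism to $\inv(\Phi)$.
Then, there exists a $3$-uniform hypergraph that is $\Psi_i$-colorable for every $i\in[s]$ but not $\Phi$-colorable.
\end{theorem}

A palette is \emph{reduced} if deleting any of its colors or triples decreases its Lagrangian.
This is the case whenever every optimal weighting is positive on all colors.

\begin{theorem}[{King, Piga, Sales and Sch\"ulke~\cite[Section 2]{KinPSS}}]
\label{thm:finite}
For every reduced palette $\Phi$, there exists a finite family $\HH$ of $3$-uniform hypergraphs such that
no member of $\HH$ is $\Phi$-colorable and
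every palette $\Psi$ with $\lambda(\Psi)>\lambda(\Phi)$ colors some member of $\HH$.
\end{theorem}

\noindent The statement in~\cite{KinPSS} is that, among the palettes with $n$ colors that color no member of $\HH$,
the most triples are achieved by a blowup of $\Phi$, so there are at most $\lambda(\Phi)n^3$ of them.
The form above follows by applying this to large blowups of $\Psi$.

We need one more definition.
Given a weighting of a palette $\Psi$ and a color $f$,
let $d_1(f)$, $d_2(f)$ and $d_3(f)$ be the probabilities that $(f,x,y)$, $(x,f,y)$ and $(x,y,f)$, respectively, belong to $\Psi$
for independent random colors $x$ and $y$.
The \emph{degree} of $f$ is the average of these three numbers.
The palette $\Psi$ is \emph{$d$-robust} if it has a weighting $w$ for which every color, including any of weight zero, has degree at least $d$.
Such a weighting satisfies $\Lambda_\Psi(w)\ge d$.
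If $\Psi$ is $d$-robust, then so is $\inv(\Psi)$.

\section{Realization}
\label{sec:real}

In this section, we pass from palettes to single hypergraphs.
The following lemma reduces this task to finding one suitable auxiliary palette $\Gamma$.

\begin{lemma}
\label{lm:criterion}
Let $\Phi$ be a reduced palette, let $0<d<\lambda(\Phi)<1$, and let $\Gamma$ be a palette.
Suppose that every $d$-robust palette $\Psi$ has the following two properties:
\begin{itemize}
\item[(i)] $\Gamma\to\sym(\Psi)$, and
\item[(ii)] if $\Psi\times\Gamma\to\Phi$, then $\Psi\to\Phi$.
\end{itemize}
Then, there exists a $3$-uniform hypergraph that is not $\Phi$-colorable and has uniform Tur\'an density $\lambda(\Phi)$.
\end{lemma}

\begin{proof}
Let $\HH$ be the family from Theorem~\ref{thm:finite}, and
let $m$ be the largest number of pairs of vertices in a member of $\HH$.
We first show that every palette $\Psi$ with $\lambda(\Psi)>\lambda(\Phi)$
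contains a $d$-robust subpalette of bounded size that colors a member of $\HH$.

Take an optimal weighting $w$ of $\Psi$ and delete the colors of weight zero.
The degree of a color is one third of the corresponding partial derivative of $\Lambda_\Psi$, and
so every remaining color has degree $\lambda(\Psi)$.
Some member of $\HH$ can be colored using a set $X$ of at most $m$ remaining colors.
Sample colors $u_1,\ldots,u_N$ independently according to $w$, and let $w'$ be their empirical distribution.
The degree of a fixed color with respect to $w'$ has expectation $\lambda(\Psi)+O(1/N)$, and
it changes by at most $2/N$ when one of the samples is changed.
By McDiarmid's Inequality~\cite{McD89}, if $N$ is large, this degree is smaller than $d$ with probability at most $e^{-cN}$,
where $c>0$ depends only on $\lambda(\Phi)-d$.
Conditioning on $u_i$ gives the same bound for the color $u_i$.
Hence, for some $N$ independent of $\Psi$, there is an outcome such that
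all colors of $X\cup\{u_1,\ldots,u_N\}$ have degree at least $d$ with respect to $w'$.
These colors induce the required subpalette.

Let $\Psi_1,\ldots,\Psi_s$, $s\ge 2$, be a list (with repetitions allowed) of all $d$-robust palettes with at most $m+N$ colors that
color a member of $\HH$, up to isomorphism.
Since no member of $\HH$ is $\Phi$-colorable, neither $\Psi_i$ nor $\inv(\Psi_i)$ has a homomorphism to $\Phi$.
Set $\Pi_i=\prod_{j\ne i}\sym(\Psi_j)$.
We have $\Gamma\to\Pi_i$ by (i), and so also $\Gamma\to\inv(\Pi_i)$.
If $\Psi_i\times\Pi_i\to\Phi$, then $\Psi_i\times\Gamma\to\Phi$.
If $\Psi_i\times\Pi_i\to\inv(\Phi)$, then $\inv(\Psi_i)\times\Gamma\to\Phi$.
Both conclusions contradict (ii).

By Theorem~\ref{thm:class}, there is a hypergraph $H$ that is $\Psi_i$-colorable for every $i\in[s]$ but not $\Phi$-colorable.
Every palette with Lagrangian larger than $\lambda(\Phi)$ contains a copy of some $\Psi_i$, and therefore it colors $H$.
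Theorem~\ref{thm:lam} now shows that the uniform Tur\'an density of $H$ is $\lambda(\Phi)$.
\end{proof}

Given a homomorphism from $\Psi\times\Gamma$ to $\Phi$, a color $f$ of $\Psi$ and a color $a$ of $\Gamma$,
we write $f_a$ for the image of $(f,a)$.
In both applications of the lemma, we verify (ii) by selecting one of the colors $f_a$ as the image of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Restrict $\Phi$ to the support of an optimal weighting whose support is as small as possible.
The resulting palette is reduced and max-closed, and it has the same Lagrangian.
We apply Lemma~\ref{lm:criterion} to it with $d=\lambda(\Phi)/2$ and
with $\Gamma$ consisting of the six triples in~\eqref{eq:sym} on six distinct colors.
A $d$-robust palette contains a triple, which gives (i).

Suppose that $\Psi\times\Gamma\to\Phi$, and set $f^*=\max_a f_a$ for each color $f$ of $\Psi$.
If $(f,g,h)\in\Psi$, then $(f_a,g_b,h_c)\in\Phi$ for all six triples $(a,b,c)\in\Gamma$.
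Every color of $\Gamma$ appears in every position in~\eqref{eq:sym}, and
so the coordinatewise maximum of these six triples is $(f^*,g^*,h^*)$.
It follows that $f\mapsto f^*$ is a homomorphism, which gives (ii).
\end{proof}

We next introduce the palettes used in the proof of Theorem~\ref{thm:main}.
A palette $\Phi$ is \emph{$r$-monotone} if its colors are split into $r$ linearly ordered \emph{classes} such that
\begin{itemize}
\item $(x,y,z)\in\Phi$ whenever $x$ and $y$ are in different classes, and
\item if $(x,y,z)\in\Phi$ and $x$ and $y$ are in the same class, then $x>y$, and
      $(x',y',z)\in\Phi$ for all $x'\ge x$ and $y'\le y$ in this class.
\end{itemize}
The dependence on $z$ is unrestricted, and our construction will exploit this freedom.
The simplest examples are the palettes with triples given by $x>y$ and by $x\ne y$, which appear in~\cite{Lam} and~\cite{LinWZZ}.

\begin{theorem}
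\label{thm:monotone}
Let $r\ge 256$, and let $\Phi$ be a reduced $r$-monotone palette with $\lambda(\Phi)\ge 1-\frac{1}{2(r-1)}$.
Then, there exists a $3$-uniform hypergraph that is not $\Phi$-colorable and has uniform Tur\'an density $\lambda(\Phi)$.
\end{theorem}

\begin{proof}
Set $\varepsilon=1/(2r)+0.55/r^2$ and $d=1-\varepsilon$.
We have $d<\lambda(\Phi)$, and $\lambda(\Phi)<1$ since $\Phi$ has no triple $(x,x,x)$.
Let $\Gamma$ be the palette with colors $1,\ldots,r+1$ and $\ast_{ab}$ for distinct $a,b\in[r+1]$, and with the triples
\[(a,b,c)\mbox{ for distinct }a,b,c\in[7]\qquad\mbox{and}\qquad(a,b,\ast_{ab})\mbox{ for distinct }a,b\in[r+1].\]
Fix a $d$-robust palette $\Psi$ and a weighting $w$ witnessing this.
For colors $f$ and $g$ of $\Psi$, write $f\rhd g$ if $(f,g,h)\in\Psi$ for some $h$, and
call $f$ and $g$ \emph{adjacent} if $f\rhd g$ or $g\rhd f$.
We verify the two properties in Lemma~\ref{lm:criterion}.

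Since $7\cdot6\cdot5\cdot\varepsilon<1$, a random choice gives colors $u_1,\ldots,u_7$ such that
$(u_a,u_b,u_c)\in\Psi$ for all distinct $a,b,c\in[7]$.
If the colors not adjacent to $f$ have total weight $\mu$, then $d_1(f)$ and $d_2(f)$ are at most $1-\mu$, and so $\mu\le3\varepsilon/2$.
As $3\varepsilon r/2<1$, we can choose $u_8,\ldots,u_{r+1}$ one by one so that each is adjacent to all the earlier ones.
Map $a$ to $u_a$ for $a\in[r+1]$.
For distinct $a$ and $b$, there is $h$ such that $(u_a,u_b,h)\in\Psi$ or $(u_b,u_a,h)\in\Psi$;
map $\ast_{ab}$ to $h$ in the former case and to $\bar h$ otherwise.
By~\eqref{eq:sym}, this is a homomorphism from $\Gamma$ to $\sym(\Psi)$, and so (i) holds.

Now suppose that $\Psi\times\Gamma\to\Phi$.
For a color $f$ of $\Psi$, let $C(f)$ be the set of classes that contain one of $f_1,\ldots,f_{r+1}$, and
choose a class $i(f)$ that contains $f_a$ for at least two indices $a\in[r+1]$.
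Let $W_i$ be the total weight of the colors $f$ with $i(f)=i$.
Our aim is to show that $|C(f)|\le2$ for every $f$.

If $i(g)\in C(f)$, then there are distinct $a,b\in[r+1]$ such that $f_a$ and $g_b$ are in the same class.
In this situation, $f\rhd g$ implies $f_a>g_b$ and $g\rhd f$ implies $g_b>f_a$, so at most one of the two relations holds.
It follows that
\[d_1(f)+d_2(f)\le2-\sum_{i\in C(f)}W_i.\]
It also follows that two independent random colors $f$ and $g$ satisfy $f\rhd g$ with probability at most $1-\frac12\sum_iW_i^2$.
This is an upper bound on $\Lambda_\Psi(w)$ and on $d_3(h)$ for every color $h$.
Hence $d_3(h)\le1-1/(2r)$ for every $h$, and
\[\sum_i\left(W_i-\frac1r\right)^2=\sum_iW_i^2-\frac1r\le2\varepsilon-\frac1r=\frac{1.1}{r^2}.\]
By the Cauchy--Schwarz Inequality, any three of the numbers $W_i$ sum to at least $(3-\sqrt{3.3})/r>1.18/r$.
So $|C(f)|\ge3$ would give $d_1(f)+d_2(f)+d_3(f)\le3-1.68/r<3-3\varepsilon$, which is impossible.

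Since $|C(f)|\le2$, there is a four-element set $S_f\subseteq[7]$ such that the colors $f_a$, $a\in S_f$, are in the same class.
Let $f^*$ be the third smallest of these four colors, counted with multiplicity.
We claim that $(f^*,g^*,h^*)\in\Phi$ whenever $(f,g,h)\in\Psi$.
We may assume that $f^*$ and $g^*$ are in the same class.
Choose $c\in S_h$ with $h_c=h^*$.
At least two indices $b\in S_g$ satisfy $g_b\ge g^*$, so we can choose one different from $c$.
At least three indices $a\in S_f$ satisfy $f_a\le f^*$, so we can choose one different from $b$ and $c$.
Then $(f_a,g_b,h^*)\in\Phi$, and monotonicity gives the claim.
This establishes (ii).
\end{proof}

\section{Conjugates}
\label{sec:conj}

This section explains why real conjugates appear in Theorem~\ref{thm:main}.
The first lemma holds for all Lagrangians, not only for those close to one.

\begin{lemma}
\label{lm:necessary}
The Lagrangian of every palette is algebraic, and it is the largest real root of its minimal polynomial.
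\end{lemma}

\begin{proof}
Let $\alpha=\lambda(\Phi)$, and let $p$ be an optimal weighting with support as small as possible.
We may assume that $p$ is positive on all the colors, and we let $n$ be their number.
Then $p$ is a local maximum, and so a critical point, of $\Lambda_\Phi$ on $A_n$.
Suppose that $p'\ne p$ is another critical point of $\Lambda_\Phi$ on $A_n$, and let $\alpha'=\Lambda_\Phi(p')$.
A cubic polynomial in one variable is determined by its values and derivatives at two points, so
\[\Lambda_\Phi(p+t(p'-p))=\alpha+(\alpha'-\alpha)(3t^2-2t^3).\]
Since $t=0$ is a local maximum, we get $\alpha'\le\alpha$.
If $\alpha'=\alpha$, then $\Lambda_\Phi$ is constant on this line, which contains a weighting with smaller support.
Hence $\alpha'<\alpha$.

Thus, $p$ is the unique critical point on $A_n$ with the largest critical value.
By the Tarski--Seidenberg Theorem, each of its coordinates forms a one-point semialgebraic set defined over $\QQ$, and so is algebraic.
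Let $K$ be the number field generated by these coordinates; note that $\alpha\in K$.
Every embedding of $K$ into $\RR$ sends $p$ to a critical point on $A_n$, and $\alpha$ to the value at that point.
In particular, the inclusion is the only real embedding that fixes $\alpha$.
The non-real embeddings that fix $\alpha$ come in conjugate pairs, and therefore the degree of $K$ over $\QQ(\alpha)$ is odd.
Consequently, every real embedding of $\QQ(\alpha)$ extends to a real embedding of $K$.
We conclude that every real conjugate of $\alpha$ is a critical value of $\Lambda_\Phi$ on $A_n$, and so it is at most $\alpha$.
\end{proof}

The next lemma is a local converse. We state it for minima, as this is how it will be used.

\begin{lemma}
\label{lm:cubic}
Let $\theta$ be an algebraic number that is the smallest real root of its minimal polynomial.
There exist $\ell\ge2$, a polynomial $P$ of degree at most three in $\ell-1$ variables with rational coefficients, and
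a point $p\in\RR^{\ell-1}$ such that $P(p)=\theta$, $\nabla P(p)=0$, and the Hessian of $P$ at $p$ is positive definite.
\end{lemma}

\begin{proof}
If $\theta$ is rational, take $\ell=2$, $P(u)=\theta+u^2$ and $p=0$.
Otherwise, let $\theta=\theta_1,\theta_2,\ldots,\theta_\ell$ be all the complex conjugates of $\theta$, and
set $p_i=(\theta_i,\theta_i^2,\ldots,\theta_i^{\ell-1})\in\CC^{\ell-1}$.
Consider the conditions
\begin{equation}
\label{eq:conj}
P(p_i)=\theta_i\quad\mbox{and}\quad\nabla P(p_i)=0\qquad\mbox{for all }i\in[\ell].
\end{equation}
Reduce each of them modulo the minimal polynomial of $\theta$.
Since the Vandermonde matrix of $\theta_1,\ldots,\theta_\ell$ is invertible, we see that \eqref{eq:conj} is equivalent to
a system of linear equations over $\QQ$ in the coefficients of $P$.
The rational solutions of such a system are dense among its real solutions.
So it is enough to find a real solution whose Hessian at $p=p_1$ is positive definite.

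The points $p_i$ are affinely independent.
Let $L_i$ be the complex affine function that is equal to one at $p_i$ and to zero at the other points.
If $\theta_i$ is not real, let $i'$ be the index of its complex conjugate.
Set
\[P=\theta+\sum_{i=2}^\ell(\theta_i-\theta)(3L_i^2-2L_i^3)+C\,L_1\sum_{i:\,\theta_i\notin\RR}L_iL_{i'},\]
where $C$ is a real number larger than $3\max_i|\theta_i-\theta|$.
This polynomial has real coefficients.
It satisfies~\eqref{eq:conj}, because at least two of the factors of $L_1L_iL_{i'}$ vanish at each point $p_j$.
On $\RR^{\ell-1}$, the quadratic part of its Taylor expansion at $p_1$ is
\[3\sum_{i=2}^\ell(\theta_i-\theta)L_i^2+C\sum_{i:\,\theta_i\notin\RR}|L_i|^2.\]
Since $\theta_i>\theta$ for every real $\theta_i$ with $i\ge2$, this is at least a positive multiple of $\sum_{i\ge2}|L_i|^2$,
which vanishes only at $p_1$.
\end{proof}

\section{Construction}
\label{sec:construct}

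In this section, we build monotone palettes with a prescribed Lagrangian.
We subdivide the classes repeatedly, and each subdivision contributes one digit of the target value without disturbing the optimal weights.
This general scheme is also the basis of the interval theorem of Li, Liu and Pikhurko~\cite{LiLP}, who use lifts of expanders and infinitely many steps.
We need the palette to be finite and monotone.
We therefore use residue classes for the subdivisions, and
we finish with a step that encodes the polynomial from Lemma~\ref{lm:cubic} and makes the value exact.

The last step is described by patterns.
A \emph{pattern with $m$ labels} is a tuple $\pi=(\pi_1,\ldots,\pi_m)$ of partitions of $[m]$ into intervals;
it is \emph{trivial} if all parts of all the partitions are singletons.
We associate with $\pi$ the cubic form
\[G_\pi(v)=\sum_{c\in[m]}v(c)\sum_{J\in\pi_c}v(J)^2,\qquad v\in\RR^m.\]

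\begin{lemma}
\label{lm:tower}
Let $r=n_0,n_1,\ldots,n_{k+1}=n$ be positive integers such that each $K_j=n_j/n_{j-1}$ is an integer.
Let $B_1,\ldots,B_{k+1}$ be disjoint non-empty subsets of $\ZZ_n$ such that $B_j$ is a union of residue classes modulo $n_{j-1}$.
Set $\beta_0=1$, $\beta_j=|B_j|/n$ and $R=\ZZ_n\setminus(B_1\cup\cdots\cup B_k)$.
For each $t\in R$, let $\pi^t$ be a pattern with $m$ labels, which is trivial if $t\in B_{k+1}$.
Let $v^*$ be a critical point of $G=\sum_{t\in R}G_{\pi^t}$ on $A_m$ with positive entries, and set
\[\tau_j=\sum_{i=j}^k\frac{\beta_i}{n_i}+\frac{G(v^*)}{n^2}\qquad\mbox{for }j\in[k+1].\]
Suppose that
\begin{equation}
\label{eq:cond}
|R\setminus B_{k+1}|\le\frac{|B_{k+1}|}{16m},\qquad K_j\beta_{j-1}\ge12\quad\mbox{and}\quad\tau_jn_j\le\frac{3\beta_j}{2}\quad\mbox{for all }j\in[k+1].
\end{equation}
Then, there exists a reduced $r$-monotone palette with Lagrangian $1-(1/r+\tau_1)/2$.
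\end{lemma}

\begin{proof}
The colors are the pairs $(g,c)\in\ZZ_n\times[m]$.
For $0\le j\le k$, a \emph{$j$-cell} is the set of all colors whose first coordinate lies in a given residue class modulo $n_j$.
The classes of the palette are the $0$-cells.
Order the colors so that all cells and all sets $\{g\}\times[m]$ are intervals, and the latter are ordered by the second coordinate.

For each color $z=(h,c)$, we define a partition $\PP_z$ of the colors into intervals.
Consider $g\in\ZZ_n$.
If $h-g\in B_j$ with $j\le k$, then the $j$-cell containing $\{g\}\times[m]$ is a part of $\PP_z$;
this is consistent since $B_j$ is a union of residue classes modulo $n_j$.
If $h-g\in R$, then the sets $\{g\}\times J$, $J\in\pi^{h-g}_c$, are parts of $\PP_z$.
The palette $\Phi$ contains $(x,y,z)$ if $x$ and $y$ are in different classes, or
if they are in the same class and $x$ lies in a later part of $\PP_z$ than $y$.
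This palette is $r$-monotone, and $\Lambda_\Phi(w)=1-F(w)/2$ for every weighting $w$, where
\[F(w)=\sum_{I\text{ a class}}w(I)^2+\sum_zw(z)\sum_{I\in\PP_z}w(I)^2.\]
Let $w^*$ be the weighting with $w^*(g,c)=v^*(c)/n$.
We will show that $F(w^*)=1/r+\tau_1$ and that $w^*$ is the only weighting minimizing $F$, which implies the lemma.

We write $g+B_j$ for the set of colors $(h,c)$ with $h-g\in B_j$.
As this set depends only on $g$ modulo $n_{j-1}$, the notation $I+B_j$ makes sense for a $(j-1)$-cell or a $j$-cell $I$.
Set $w_g=w(g,\cdot)\in\RR^m$ and $Q_{t,c}(u,v)=\sum_{J\in\pi^t_c}u(J)v(J)$.
Then $F=T_0+\cdots+T_{k+1}$, where $T_0(w)$ is the first sum in the definition of $F$ and
\begin{align*}
T_j(w)&=\sum_{I\text{ a $j$-cell}}w(I)^2\,w(I+B_j)\qquad\mbox{for }j\in[k],\\
T_{k+1}(w)&=\sum_{g\in\ZZ_n}\sum_{t\in R}\sum_{c\in[m]}w(g+t,c)\,Q_{t,c}(w_g,w_g).
\end{align*}
The values of these terms at $w^*$ are $1/r$, $\beta_j/n_j$ and $G(v^*)/n^2$, respectively, so $F(w^*)=1/r+\tau_1$.

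Fix a weighting $w$ with $F(w)\le F(w^*)$, and set $\delta=w-w^*$ and $\Delta_j=T_j(w)-T_j(w^*)$.
For $0\le j\le k$, let $e_j$ be the sum of $\delta(I)^2$ over all $j$-cells $I$; note that $\Delta_0=e_0$.
For $j\in[k+1]$, let $b_j=\min_gw(g+B_j)$.
The set $g+B_j$ is a union of $\beta_jn_{j-1}$ of the $(j-1)$-cells, so
\begin{equation}
\label{eq:b}
b_j\ge\beta_j-\sqrt{\beta_jn_{j-1}e_{j-1}}.
\end{equation}
If we expand $T_j$ around $w^*$ for $j\in[k]$, the terms linear in $\delta$ cancel, and we obtain
\[\Delta_j=\sum_{I\text{ a $j$-cell}}\delta(I)^2\,w(I+B_j)+\frac{2}{n_j}\sum_{I\text{ a $(j-1)$-cell}}\delta(I)\,\delta(I+B_j).\]
The last sum splits into $\beta_jn_{j-1}$ sums, one for each residue class in $B_j$, and each of them is at most $e_{j-1}$ in absolute value.
Hence
\begin{equation}
\label{eq:step}
\Delta_j\ge b_je_j-\frac{2\beta_j}{K_j}e_{j-1}\ge b_je_j-\frac{\beta_{j-1}}{6}e_{j-1}.
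\end{equation}

We next prove by induction that $b_j\ge\beta_j/2$ for all $j\in[k+1]$.
If this holds for all smaller indices, then summing~\eqref{eq:step} gives
\begin{equation}
\label{eq:partial}
\Delta_0+\cdots+\Delta_{j-1}\ge\frac{\beta_{j-1}}{2}e_{j-1}.
\end{equation}
The left side is at most $\tau_j$, since $F(w)\le F(w^*)$ and $T_j(w),\ldots,T_{k+1}(w)$ are non-negative.
So \eqref{eq:cond} yields
\[e_{j-1}\le\frac{3\beta_j}{\beta_{j-1}n_j}\le\frac{\beta_j}{4n_{j-1}},\]
and $b_j\ge\beta_j/2$ follows from~\eqref{eq:b}.

It remains to estimate $\Delta_{k+1}$.
Write $B$, $\beta$ and $K$ for $B_{k+1}$, $\beta_{k+1}$ and $K_{k+1}$, and
set $\delta_g=\delta(g,\cdot)$ and $e=\sum_g\|\delta_g\|^2$.
The terms of $\Delta_{k+1}$ linear in $\delta$ sum to $n^{-2}\langle\nabla G(v^*),\sum_g\delta_g\rangle$,
which is zero as $v^*$ is a critical point on $A_m$.
Therefore
\[\Delta_{k+1}=\sum_{g,t,c}w(g+t,c)\,Q_{t,c}(\delta_g,\delta_g)+\frac2n\sum_{g,t,c}\delta(g+t,c)\,Q_{t,c}(v^*,\delta_g).\]
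All terms of the first sum are non-negative, and those with $t\in B$ contribute at least $b_{k+1}e\ge\beta e/2$.
In the second sum, the terms with $t\in B$ contribute $\frac2n\sum_g\delta(g+B)\langle v^*,\delta_g\rangle$.
Since $\sum_g\delta(g+B)^2\le K(\beta n_k)^2e_k$ and $\|v^*\|\le1$, the absolute value of this contribution is at most
\[2\beta\sqrt{\frac{e_ke}{K}}\le\frac{\beta e}{4}+\frac{4\beta e_k}{K}\le\frac{\beta e}{4}+\frac{\beta_ke_k}{3}.\]
For $t\in R\setminus B$, we use that $|Q_{t,c}(v^*,\delta_g)|\le\|\delta_g\|_1$.
These terms contribute in absolute value at most
\[\frac2n\sum_{t\in R\setminus B}\sum_g\|\delta_{g+t}\|_1\|\delta_g\|_1\le\frac2n\,|R\setminus B|\,me\le\frac{\beta e}{8}.\]
Thus $\Delta_{k+1}\ge\beta e/8-\beta_ke_k/3$.
Together with~\eqref{eq:partial} for $j=k+1$, this gives $0\ge F(w)-F(w^*)\ge\beta e/8$, and so $w=w^*$.
\end{proof}

The next lemma shows that a small proportion of non-trivial patterns is enough to produce
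every cubic form with even coefficients in a certain open region.
For $V\in\RR^\ell$, we write $\widehat V=(V_1/2,V_1/2,\ldots,V_\ell/2,V_\ell/2)\in\RR^{2\ell}$ and $s(V)=V_1+\cdots+V_\ell$.

\begin{lemma}
\label{lm:patterns}
For every $\ell\ge2$, there exists a positive definite quadratic form $q$ on $\RR^\ell$ with the following properties.
The minimum of $q$ on $A_\ell$ is at most one and it is attained at a vector with positive entries.
Moreover, suppose that $M$ is a sufficiently large multiple of four and
$E$ is a cubic form on $\RR^\ell$ with even integer coefficients such that $E/M$ is sufficiently close to $s(V)q(V)$.
Then, there are $M$ patterns with $2\ell$ labels, at most $M/(40\ell)$ of them non-trivial, such that
the sum $G$ of their forms satisfies $G(\widehat V)=E(V)$ for all $V$, and
$\widehat V$ is a critical point of $G$ on $A_{2\ell}$ whenever $V$ is a critical point of $E$ on $A_\ell$.
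\end{lemma}

\begin{proof}
For $1\le a\le b\le\ell$, set
\[Y_{ab}(V)=(V_a+\cdots+V_b)^2-\frac{V_a^2+\cdots+V_b^2}{2}.\]
For $i\in[\ell]$, let $\pi^{iab}$ be the pattern in which the partitions with indices $2i-1$ and $2i$ contain the part $\{2a-1,\ldots,2b\}$, and
all other parts of all the partitions are singletons.
At $\widehat V$, the form of the trivial pattern is equal to $s(V)\|V\|^2/2$, and
the form of $\pi^{iab}$ is equal to $s(V)\|V\|^2/2+V_iY_{ab}(V)$.

We have $Y_{aa}=V_a^2/2$ and $Y_{ab}=\sum_{a\le i\le b}Y_{ii}+\sum_{a\le i<j\le b}2V_iV_j$.
By induction on $b-a$, each monomial $2V_aV_b$ is an integer combination of the forms $Y_{ij}$.
Hence every cubic form with even integer coefficients is an integer combination of the forms $V_iY_{ab}$,
with multipliers at most a constant depending on $\ell$ times its largest coefficient in absolute value.

Set $q=\|V\|^2/2+\eta\sum_{a\le b}Y_{ab}$, where $0<\eta\le1/(80\ell^4)$ is small enough that
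$q$ is positive definite and its minimum on $A_\ell$ has the required properties.
The form
\[E-M\,\frac{s(V)\|V\|^2}{2}-4\left\lfloor\frac{\eta M}{4}\right\rfloor\sum_{i}\sum_{a\le b}V_iY_{ab}\]
has even integer coefficients, which are as small relative to $M$ as we wish.
So there are integers $0\le\mu_{iab}\le2\eta M$ such that $E=Ms(V)\|V\|^2/2+\sum\mu_{iab}V_iY_{ab}$.
Take $\mu_{iab}$ copies of each $\pi^{iab}$, which is at most $2\eta\ell^3M\le M/(40\ell)$ patterns in total, and
add trivial patterns to reach $M$.
Then $G(\widehat V)=E(V)$.
The form $G$ is invariant under exchanging the coordinates $2j-1$ and $2j$, so
its partial derivatives at $\widehat V$ in these two coordinates are both equal to $\partial E/\partial V_j$.
This gives the assertion on critical points.
\end{proof}

We now combine the last three lemmas.

\begin{theorem}
\label{thm:construct}
Let $\alpha\in[511/512,1)$ be an algebraic number that is the largest real root of its minimal polynomial.
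Then, there exist an integer $r\ge256$ with $\alpha\ge1-\frac{1}{2(r-1)}$ and a reduced $r$-monotone palette with Lagrangian $\alpha$.
\end{theorem}

\begin{proof}
Set $\theta=2(1-\alpha)\le1/256$, and let $r$ be the integer with $1/r<\theta\le1/(r-1)$; note that $r\ge257$.
The number $\theta$ is the smallest real root of its minimal polynomial.
Let $\ell$, $P$ and $p$ be given by Lemma~\ref{lm:cubic}, and let $D$ be a common denominator of the coefficients of $P$.
Let $q$ be the form from Lemma~\ref{lm:patterns}, and let $q_0$ be its minimum on $A_\ell$, attained at $V^0$.
We will apply Lemma~\ref{lm:tower} with $m=2\ell$ and $\tau_1=\theta-1/r$.

\smallskip
\noindent\emph{The digits.}
We first define infinite sequences $K_j$ and $\beta_j$.
Throughout, $n_0=r$, $n_j=n_{j-1}K_j$, $\tau_{j+1}=\tau_j-\beta_j/n_j$ and $y_j=\tau_jn_j$, so that
\[y_{j+1}=K_{j+1}(y_j-\beta_j).\]
Set $x_j=2\cdot4^{-j}$, and let $K_1$ be the least integer such that $y_1=\tau_1rK_1\ge1/2$.
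Since $0<\tau_1r\le1/256$, we have $K_1\ge128$ and $x_1\le y_1\le1/2+1/256$.
For $j\ge1$, set $K_{j+1}=16/x_j=2^{2j+3}$.
As $n_{j-1}\ge16^{j+1}$, it holds that $K_{j+1}/n_{j-1}\le x_{j+1}$.
Let $\beta_j$ be the largest multiple of $1/n_{j-1}$ for which $y_{j+1}\ge x_{j+1}$.
Then $x_{j+1}\le y_{j+1}\le2x_{j+1}$.
In particular, $0<y_{j+1}\le1$ and $y_j-\beta_j\le x_j/16$, which gives
\begin{equation}
\label{eq:digit}
\frac{15}{16}y_j\le\beta_j<y_j.
\end{equation}
The sum of all $\beta_j$ is at most $1/2+1/256+1/3$, and so the number $\sigma=1-\sum_{j\ge1}\beta_j$ lies in $(0,1)$.

We now stop the process at a large index $k$ and change its last step;
all asymptotic notation refers to $k\to\infty$.
Replace $K_{k+1}$ with $16D/x_k$, and
replace $\beta_k$ with the largest multiple of $1/n_{k-1}$ for which $y_{k+1}\ge\sigma q_0$.
Then $y_{k+1}\le\sigma q_0+Dx_{k+1}$, so $y_{k+1}=\sigma q_0+o(1)<1$, and \eqref{eq:digit} remains true for $j=k$.
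Set $n=n_{k+1}$, and note that $n$ is $Dn_1$ times a power of two.

Choose disjoint sets $B_1,\ldots,B_k\subseteq\ZZ_n$ one by one so that
$B_j$ is a union of residue classes modulo $n_{j-1}$ and $|B_j|=\beta_jn$;
this is possible since $\beta_1+\cdots+\beta_k<1$.
Let $R$ be the rest of $\ZZ_n$ and let $M=|R|$.
Then $M=(\sigma+o(1))n$, and $M$ is divisible by $K_{k+1}$ and so by four.

\smallskip
\noindent\emph{The cubic form.}
Write $P(p+u)=\theta+h(u)+h_3(u)$, where $h$ is a positive definite quadratic form and $h_3$ is a cubic form.
Since $q(V)-q_0=q(V-V^0)$ on $A_\ell$, there is an affine bijection $S:A_\ell\to\RR^{\ell-1}$, independent of $k$, such that
\[S(V^0)=0\qquad\mbox{and}\qquad h(S(V))=\sigma(q(V)-q_0).\]
Let $N$ be the power of two with $n^{0.6}\le N<2n^{0.6}$.
Round the image of the $i$-th unit vector under the map $V\mapsto p+n^{-1/2}S(V)$ to a nearest point $u_i\in N^{-1}\ZZ^{\ell-1}$, and
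set $U(V)=\sum_iV_iu_i$.
As affine maps on $A_\ell$, we have
\begin{equation}
\label{eq:U}
U=p+n^{-1/2}(S+o(1)).
\end{equation}
Let $\rho=\theta-\tau_{k+1}=1/r+\sum_{j\le k}\beta_j/n_j$, and
let $E$ be the cubic form on $\RR^\ell$ that agrees on $A_\ell$ with $n^2(P(U(V))-\rho)$.
It is obtained by multiplying the terms of lower degree by powers of $s(V)$.
Hence its coefficients are integer combinations of $n^2/(DN^3)$ and $n^2\rho$.
The first number is an even integer for large $k$,
because $N^3<8n^{1.8}$ is a power of two and $n$ is $Dn_1$ times a power of two.
The second is an even integer because $n_k^2\rho$ is an integer and $K_{k+1}$ is even.

By~\eqref{eq:U}, the following holds coefficientwise on $A_\ell$:
\[\frac{E(V)}{n}=n\bigl(P(U(V))-\theta\bigr)+y_{k+1}=h(S(V))+\sigma q_0+o(1)=\sigma q(V)+o(1).\]
So $E/M$ converges to $s(V)q(V)$, and Lemma~\ref{lm:patterns} applies when $k$ is large.
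Let $G$ be the sum of the forms of the $M$ patterns that it provides.
Again by~\eqref{eq:U}, there is a point $V^*=V^0+o(1)$ in $A_\ell$ with $U(V^*)=p$.
It has positive entries, it is a critical point of $E$ on $A_\ell$, and $E(V^*)=n^2(\theta-\rho)=n^2\tau_{k+1}$.
Hence $v^*=\widehat{V^*}$ is a critical point of $G$ on $A_{2\ell}$ with positive entries and $G(v^*)=n^2\tau_{k+1}$.
In particular, our numbers $\tau_j$ are those defined in Lemma~\ref{lm:tower}.

\smallskip
\noindent\emph{The conditions.}
The set $R$ is a union of residue classes modulo $n_k$, each of size $K_{k+1}=o(M)$.
Obtain $B_{k+1}$ from $R$ by removing some of these classes, with total size between $M/(40\ell)$ and $M/(33\ell)$.
Assign the $M$ patterns to the elements of $R$ so that all elements of $B_{k+1}$ receive trivial patterns.
Since $|B_{k+1}|\ge32M/33$, the first inequality in~\eqref{eq:cond} holds.
The second holds since $K_1\ge128$ and, by~\eqref{eq:digit}, $K_{j+1}\beta_j\ge15$ for $j\in[k]$.
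The third follows from~\eqref{eq:digit} if $j\le k$.
For $j=k+1$, it holds because $y_{k+1}\le\sigma+o(1)$ and $|B_{k+1}|/n\ge32\sigma/33-o(1)$.
Lemma~\ref{lm:tower} now yields a reduced $r$-monotone palette with Lagrangian $1-\theta/2=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (a) implies (c) by Theorems~\ref{thm:construct} and~\ref{thm:monotone}.
Statement (c) contains (b), and (b) implies (a) by Lemma~\ref{lm:necessary}.
\end{proof}

\section{Conclusion}

We have not optimized the constant $511/512$, but Theorem~\ref{thm:main} cannot hold on all of $(0,1)$:
the rational numbers in $(0,1/27)$ satisfy (a) and are not uniform Tur\'an densities~\cite{ReiRS18}.
This obstacle does not affect the implication from (b) to (c), and the natural remaining question is
\emph{whether every palette Lagrangian smaller than one is the uniform Tur\'an density of a single hypergraph}.
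We have proved this for Lagrangians that are at least $511/512$ and for those of max-closed palettes;
we could neither prove nor disprove it in general.

Theorem~\ref{thm:main} describes exactly those densities in $[511/512,1)$ for which the supremum in Theorem~\ref{thm:lam} is attained.
Li and Liu~\cite{LiL} proved that the supremum is always attained when the density is below $4/27$.
We do not know whether this is so for every single hypergraph.
If it is, then (a) characterizes all uniform Tur\'an densities of single hypergraphs in $[511/512,1)$.
In the other direction, Lemma~\ref{lm:necessary} shows that
a density that is transcendental, or that has a larger real conjugate, would be a counterexample.

\end{document}
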